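\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Cris}{\mathrm{Cris}}
\newcommand{\zar}{\mathrm{zar}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{situation}[theorem]{Situation}
\numberwithin{equation}{theorem}

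\title{A direct construction of saturated de Rham--Witt complexes with unit-root coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernando defines the saturated de Rham--Witt complex of a unit-root $F$-crystal $\E$ on $\Spec R$ by a universal property, and constructs it by reducing to rings that lift to characteristic zero together with Frobenius.  We show that for every $R$ it is the ordinary tensor product of the complex of Bhatt--Lurie--Mathew with the value of $\E$ on $W(R)$.  The reason is that the $r$-th power of Frobenius untwists the connection modulo $p^r$.  We obtain short proofs of Fernando's existence, quasicoherence and comparison theorems.  It also follows that the underlying complex is independent of the Frobenius of $\E$, even when $R$ is singular.
\end{abstract}

\tableofcontents


\section{Introduction}

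\subsection{The classical complex with coefficients}

Let $k$ be a perfect field of characteristic $p$ and $X$ a smooth $k$-scheme.  By Illusie's theorem (\cite[II, Th\'eor\`eme 1.4]{illusie}), the crystalline cohomology of $X$ is the hypercohomology of its de Rham--Witt complex $W\Omega^*_X=\varprojlim_r W_r\Omega^*_X$.  \'Etesse (\cite{etesse}) extended this to coefficients in a locally free crystal $\E$.  The value of $\E$ on the PD-thickening $W_r(X)$ carries a connection, which turns
$$
W_r\Omega^*_{X,\E}=W_r\Omega^*_X\otimes_{W_r\mathcal O_X}\E_{W_r(X)}
$$
into a complex, and this complex computes the cohomology of $\E$ over $W_r(k)$.  The relation between crystals and such connections is pursued in \cite{bloch} and \cite{MB}.

\subsection{The saturated complex with coefficients}

Bhatt--Lurie--Mathew (\cite{BLM}) attach to any $\mathbb F_p$-algebra $R$ a \emph{saturated} de Rham--Witt complex $\W\Omega^*_R$.  It is characterized by a universal property among strict Dieudonn\'e algebras.  It agrees with $W\Omega^*_R$ for smooth $R$, but not in general.

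Fernando (\cite{fernando}) introduced coefficients into this theory.  Given a $k$-algebra $R$ and a unit-root $F$-crystal $\E$ on $\Spec R$, he considers strict $\W\Omega^*_R$-modules $N^*$ that receive maps $\E(W_r(R))\to\W_rN^0$ respecting restriction, Frobenius and the connection.  These are the \emph{de Rham--Witt modules} over $(R,\E)$; see Definition \ref{def:dRWM}.  His main theorem is that there is an initial one, denoted $\W\Omega^*_{R,\E}$.  He also shows that it localizes well and, in the smooth case, compares it with crystalline cohomology and with the complex of \'Etesse.  We know of no proofs of these results other than his.

\subsection{Summary of main results}

We reprove all four of the results announced in \cite[\S1.3]{fernando}, in full generality and without using any result of that paper.  The existence theorem now comes with a formula.

\begin{theorem}\label{thm:existence}
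(See \S\ref{sec:existence}; cf.\ \cite[Theorem 1.3.3]{fernando}.)
Let $R$ be any $k$-algebra, let $\E$ be a unit-root $F$-crystal on $\Spec R$, and put $E=\varprojlim_r\E(W_r(R))$.  The category of de Rham--Witt modules over $(R,\E)$ has an initial object $\W\Omega^*_{R,\E}$, and
\begin{equation}\label{eqn:formula}
\W\Omega^*_{R,\E}=\W\Omega^*_R\otimes_{W(R)}E,\qquad
\W_r\Omega^*_{R,\E}=\W_r\Omega^*_R\otimes_{W_r(R)}\E(W_r(R)).
\end{equation}
The differential is induced by the connection of $\E$, and the Frobenius is $F\otimes F$.
\end{theorem}

In the remaining statements, $X$ is a $k$-scheme and $\E$ is a unit-root $F$-crystal on $X$.

\begin{proposition}\label{prop:sheaf}
(See \S\ref{sec:etale}; cf.\ \cite[Proposition 1.3.4]{fernando}.)
As $\Spec R$ runs over the affine schemes \'etale over $X$, the complexes $\W\Omega^*_{R,\E}$ and $\W_r\Omega^*_{R,\E}$ form \'etale sheaves $\W\Omega^*_{X,\E}$ and $\W_r\Omega^*_{X,\E}$.  Each $\W_r\Omega^i_{X,\E}$ is quasicoherent over $W_r\mathcal O_X$.
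\end{proposition}

\begin{theorem}\label{thm:cohomology}
(See \S\ref{sec:cohomology}; cf.\ \cite[Theorem 1.3.5 and \S6.2]{fernando}.)
For $X$ smooth over $k$, there are canonical isomorphisms
$$
Ru_{X/W_r*}\E\simeq\W_r\Omega^*_{X,\E}\ \text{ in }D(X,W_r),\qquad
Ru_{X/W*}\E\simeq\W\Omega^*_{X,\E}\ \text{ in }D(X,W).
$$
In particular, the Zariski hypercohomology of these complexes is the crystalline cohomology of $\E$ over $W_r$ and over $W$.  The isomorphisms are functorial in $\E$ and in $X/k$.  They respect products when $\E=\mathcal O$ and module structures in general, and they carry the crystalline Frobenius to the map $\alpha_F$ given by $p^iF$ in degree $i$.
\end{theorem}

\begin{theorem}\label{thm:classical}
(See \S\ref{sec:classical}; cf.\ \cite[Theorem 1.3.6]{fernando}.)
There are natural maps $W_r\Omega^*_{X,\E}\to\W_r\Omega^*_{X,\E}$, compatible in $r$, with limit $W\Omega^*_{X,\E}\to\W\Omega^*_{X,\E}$.  They are isomorphisms whenever $X$ is locally noetherian and regular, in particular when $X/k$ is smooth.
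\end{theorem}

By \eqref{eqn:formula}, the dg-module $\W_r\Omega^*_{X,\E}$ depends only on the restriction of the crystal $\E$ to $\Cris(X/W_r)$, and not on its Frobenius.  This is proved for smooth $X$ in the closing remark of \cite{fernando}, where the singular case is left open.

\subsection{New ingredients}

The construction in \cite{fernando} applies the strictification functor $\W\mathrm{Sat}$ to a de Rham complex of $\E$.  It therefore needs a divided Frobenius on that complex, which is unavailable over $W_r(R)$.  To obtain one, Fernando first treats rings admitting a torsionfree lift with Frobenius, by means of a second category of modules.  He then proves invariance under nilpotent thickenings, and passes from $R$ to a liftable thickening of $R_{\mathrm{red}}$ built from a PD-envelope.  The \'etale sheaf property requires a study of strictified tensor products.  The two comparisons use, respectively, a theorem of Ogus on $F$-crystals together with hypercovers, and Katz's classification of unit-root crystals together with a pro-\'etale cover.

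We instead extend scalars at once to $\W\Omega^*_R$, where a divided Frobenius is already present.  What has to be seen is that \emph{the resulting complex is already strict}.  Suppose for illustration that $E$ has a basis $(e_j)$.  The unit-root condition says that $(F^re_j)$ is again a basis, and $dF^r=p^rF^rd$ says that this basis is horizontal modulo $p^r$.  So modulo $p^r$, our complex is a direct sum of copies of $\W\Omega^*_R/p^r$.  Saturation is a condition on the cycles modulo $p$, and $\W_r$ is the cohomology modulo $p^r$, so both are inherited from the case of trivial coefficients.  The universal property is then that of a tensor product.  The same change of basis reduces the crystalline comparison to trivial coefficients.

Several ideas here are borrowed.  The universal property is Fernando's, as are the two elementary lemmas needed to state it (\ref{lem:filtration} and \ref{lem:PD}), which we reprove.  The tensor product is the saturated analogue of that of \'Etesse, who also studied its operators $F$ and $V$ for unit-root crystals on smooth schemes.  For smooth $R$, formula \eqref{eqn:formula} is equivalent to \cite[Theorem 1.3.6]{fernando}.  The horizontality of Frobenius pullbacks is familiar from Cartier descent (\cite[\S5]{katz}).  Making $d$ linear by a Frobenius twist and then invoking flatness is the usual way to prove \'etale base change, as in \cite[\S5]{BLM} and \cite[\S4.6]{fernando}; we apply it with a unit-root module in place of an \'etale algebra.  Finally, our crystalline comparison map follows Illusie and \'Etesse in passing through $W_r(X)$, and we define it globally by the method of Bhatt--de Jong (\cite{BdJ}).

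\subsection{Outline}

Section \ref{ch:prelim} states the results that we quote.  Section \ref{ch:algebra} proves the strictness result just described.  Section \ref{ch:construction} recalls de Rham--Witt modules and builds the tensor product, and Section \ref{ch:main} deduces the four statements above.

\subsection{Notation}

We write $W=W(k)$ and $W_r=W_r(k)$, with Frobenius $\sigma$.  Throughout, $R$ is a $k$-algebra.  The ideal $VW(R)$ and its image in $W_r(R)$ carry their standard divided powers $\gamma$, which extend those on $(p)$.  The Witt vector Frobenius $F=W(\Frob_R)$ induces a PD-endomorphism of each $W_r(R)$.

A \emph{unit-root $F$-crystal} on $X$ is a finite locally free crystal $\E$ on $\Cris(X/W)$ with an isomorphism $\phi_\E\colon\Frob_X^*\E\to\E$.  We keep the letter $\E$ for its pullbacks.  Limits of graded groups are taken degree by degree, and $M^*/p^r$ means $M^*/p^rM^*$.


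\section{Preliminaries}\label{ch:prelim}

Of the results quoted in this section, the existence theorem uses only Proposition \ref{prop:BLM}(1) and Theorem \ref{thm:BLM}(1).

\subsection{Saturated de Rham--Witt complexes}

\begin{para}
We follow the terminology of \cite[\S\S2--4]{BLM}.  The category $\DC$ of \emph{Dieudonn\'e complexes} consists of complexes $M^*$ with a graded endomorphism $F$ satisfying $dF=pFd$.  Such a complex is \emph{saturated} if it is $p$-torsionfree and the sequence
\begin{equation}\label{eqn:saturated}
0\to M^*\xrightarrow{F}M^*\xrightarrow{d}M^{*+1}/p
\end{equation}
is exact.  It then has an operator $V$ with $FV=VF=p$ and $FdV=d$.  We put
$$
\Fil^rM^*=V^rM^*+dV^rM^{*-1},\qquad \W_rM^*=M^*/\Fil^rM^*,
$$
so that $F$ induces maps $\W_{r+1}M^*\to\W_rM^*$.  A saturated complex is \emph{strict} if $M^*=\varprojlim_r\W_rM^*$.

A \emph{Dieudonn\'e algebra} is a commutative dg-algebra in nonnegative degrees with a graded ring endomorphism $F$ such that $dF=pFd$, and $Fx\equiv x^p\pmod p$ in degree $0$.  The complex $\W\Omega^*_R$ is the initial strict Dieudonn\'e algebra $C^*$ with a ring map $R\to\W_1C^0$.
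\end{para}

\begin{proposition}\label{prop:BLM}
(\cite[Proposition 2.7.1, Corollary 2.7.2]{BLM})
Let $M^*$ be saturated.
\begin{enumerate}
\item The map $M^*\to H^*(M^*/p^r)$, $x\mapsto[F^rx]$, is surjective with kernel $\Fil^rM^*$.
\item The projection $M^*/p^r\to\W_rM^*$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{para}\label{para:lift}
If $R$ is smooth over $k$, we can choose a $p$-complete, $p$-torsionfree $W$-algebra $B$ with $B/p=R$, and a $\sigma$-semilinear ring endomorphism $F$ of $B$ lifting $\Frob_R$.  Put $B_r=B/p^r$.  There is a canonical $F$-equivariant $W$-algebra map $h\colon B\to W(R)$ lifting the identity of $R$ (\cite[0, \S1.3]{illusie}), and it induces PD-maps $h_r\colon B_r\to W_r(R)$.  The complex $\widehat\Omega^*_B=\varprojlim_r\Omega^*_{B_r}$ is a $p$-torsionfree Dieudonn\'e algebra (\cite[\S3.3]{BLM}), with $\widehat\Omega^*_B/p^r=\Omega^*_{B_r}$.
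\end{para}

\begin{theorem}\label{thm:BLM}
Let $R$ be a $k$-algebra.
\begin{enumerate}
\item (\cite[Proposition 3.6.2]{BLM})  The map $R\to\W_1\Omega^0_R$ lifts to a natural $F$-equivariant ring map $W(R)\to\W\Omega^0_R$.
\item (\cite[Corollary 5.3.5, Theorem 5.3.7]{BLM})  On \'etale $R$-algebras, $S\mapsto\W_r\Omega^i_S$ is a quasicoherent \'etale sheaf of $W_r\mathcal O$-modules.
\item (\cite[Corollary 4.2.3, Theorem 4.2.4]{BLM})  In the setting of \ref{para:lift}, the composite $B\to W(R)\to\W\Omega^0_R$ extends to a quasi-isomorphism of Dieudonn\'e algebras $\mu\colon\widehat\Omega^*_B\to\W\Omega^*_R$.
\item (\cite[Corollary 4.4.11, Theorem 4.4.12]{BLM})  There are natural maps of dg-algebras $\zeta_r\colon W_r\Omega^*_R\to\W_r\Omega^*_R$, compatible in $r$ and with the maps from $W_r(R)$.  They are isomorphisms if $R$ is regular noetherian.
\end{enumerate}
\end{theorem}

\subsection{PD-de Rham complexes of crystals}

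\begin{para}\label{para:connection}
For an affine object $\Spec D$ of $\Cris(X/W)$, let $\Omega^*_{D,\gamma}$ be the quotient of the dg-algebra $\Omega^*_D$ by the relations $d\gamma_n(x)=\gamma_{n-1}(x)\,dx$.  As $k$ is perfect, differentials over $\Z$ and over $W$ agree.  For $D=B_r$ with PD-ideal $(p)$ the relations hold automatically, since $\gamma_n(py)=\frac{p^n}{n!}y^n$.

A crystal $\E$ has a canonical integrable connection $\nabla\colon\E(D)\to\Omega^1_{D,\gamma}\otimes_D\E(D)$; see \cite[II, Proposition 1.1.5]{etesse} or \cite[\S1]{BdJ}.  It is the difference of the pullbacks along the two PD-maps $D\to D\oplus\Omega^1_{D,\gamma}$ given by $x\mapsto x+dx$ and $x\mapsto x$.  In particular it is natural in $\E$, and natural for PD-morphisms lying over any morphism $X'/k'\to X/k$.  We obtain dg-$\Omega^*_{D,\gamma}$-modules
$$
\dR(\E)(D)=\Omega^*_{D,\gamma}\otimes_D\E(D),
$$
which form a complex of sheaves $\dR(\E)$ on the crystalline site.
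\end{para}

\begin{para}\label{para:evaluation}
Let $u_r=u_{X/W_r}$ be the projection from the crystalline topos to the Zariski topos.  If $T$ is a PD-thickening of all of $X$ over $W_r$, then the functor $\mathcal G\mapsto\mathcal G_T$ is exact and receives a natural map from $u_{r*}$.  This gives an \emph{evaluation map} $Ru_{r*}\mathcal G\to\mathcal G_T$ for each bounded below complex $\mathcal G$.  We use Berthelot's comparison between crystalline and de Rham cohomology (\cite[Theorem 7.1]{BO}) in the following form.
\end{para}

\begin{theorem}\label{thm:BdJ}
(\cite[Theorems 3.2 and 3.6]{BdJ})
Let $X/k$ be smooth and $\E$ a finite locally free crystal on $\Cris(X/W_r)$.
\begin{enumerate}
\item Projection to degree $0$ induces an isomorphism $Ru_{r*}\dR(\E)\to Ru_{r*}\E$.
\item If $T$ is a smooth lift of $X$ over $W_r$, then evaluation $Ru_{r*}\dR(\E)\to\dR(\E)_T$ is an isomorphism.
\end{enumerate}
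\end{theorem}

\begin{remark}
The base in \cite{BdJ} is $\Z_p$, but the argument is the same over $W_r$; the chapter \emph{Crystalline Cohomology} of \cite{stacks} develops it over a general base.  Locally there is a lift $T$ with \'etale coordinates.  If $T(\bullet)$ is its \v Cech nerve in the crystalline site, then $Ru_{r*}\dR(\E)$ is the total complex of $\dR(\E)_{T(\bullet)}$.  Part (1) holds because the cosimplicial module $\Omega^i_{T(\bullet),\gamma}$ is contractible for $i>0$.  Part (2) holds because all cosimplicial structure maps are quasi-isomorphisms, by the PD Poincar\'e lemma.
\end{remark}


\section{Algebra with Dieudonn\'e complexes}\label{ch:algebra}

\subsection{Modules and their filtrations}

\begin{para}
Let $C^*$ be a Dieudonn\'e algebra.  A \emph{$C^*$-module in $\DC$} is a Dieudonn\'e complex $N^*$ with a left dg-$C^*$-module structure such that $F(cx)=Fc\cdot Fx$.  Morphisms are graded $C^*$-linear maps commuting with $d$ and $F$.  We call a module saturated or strict if its underlying Dieudonn\'e complex is so.  For strict $C^*$, the strict modules are the same as the module objects in the category of strict complexes used in \cite{fernando}, because strictification is a symmetric monoidal left adjoint to the inclusion (\cite[Remark 7.6.4]{BLM}).
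\end{para}

\begin{lemma}\label{lem:filtration}
If $C^*$ and the $C^*$-module $N^*$ are saturated, then $\W_rN^*$ is a dg-module over the dg-algebra $\W_rC^*$.
\end{lemma}
\begin{proof}
We have $c\cdot V^rx=V^r(F^rc\cdot x)$ and $V^rc\cdot x=V^r(c\cdot F^rx)$, as one sees by applying the injective map $F^r$.  Since $\Fil^rN^*$ is stable under $d$, the Leibniz rule shows that it also contains $c\cdot dV^rx$ and $dV^rc\cdot x$.
\end{proof}

\subsection{Twisting by a unit-root module}

\begin{mydef}
Let $\Lambda$ be a ring with an endomorphism $F$.  A \emph{unit-root module} over $\Lambda$ is a finite projective module $E$ with a semilinear map $F\colon E\to E$ whose linearization $F^*E=\Lambda\otimes_{F,\Lambda}E\to E$ is bijective.  For any $\Lambda$-module $N$, we write $F^r_*N$ for $N$ with $\lambda\in\Lambda$ acting as $F^r\lambda$.
\end{mydef}

\begin{situation}\label{sit:twist}
Let $E$ be a unit-root module over $\Lambda$, and let $C^*$ be a Dieudonn\'e algebra with an $F$-equivariant ring map $\Lambda\to C^0$.  Give $M^*=C^*\otimes_\Lambda E$ the endomorphism $F=F\otimes F$.  Suppose that $M^*$ is equipped with a differential making it a $C^*$-module in $\DC$.
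\end{situation}

\begin{lemma}\label{lem:untwist}
In Situation \ref{sit:twist}, the map
$$
\theta_r\colon F^r_*C^*\otimes_\Lambda E\to M^*,\qquad c\otimes e\mapsto c\otimes F^re,
$$
is bijective and satisfies $\theta_r\circ(F^r\otimes1)=F^r$.  The differential of $F^r_*(C^*/p^r)$ is $\Lambda$-linear, and $\theta_r$ induces an isomorphism of complexes
$$
\bigl(F^r_*(C^*/p^r)\otimes_\Lambda E,\ d\otimes1\bigr)\xrightarrow{\ \sim\ }M^*/p^r.
$$
\end{lemma}
\begin{proof}
The map $\theta_r$ is obtained by tensoring the isomorphism $(F^r)^*E\to E$ with $C^*$, and the formula for $F^r$ is immediate.  Since $dF^r=p^rF^rd$ on both $C^*$ and $M^*$, the elements $d(F^r\lambda)$ and $d(1\otimes F^re)$ are divisible by $p^r$.  By the Leibniz rule, the first fact gives the linearity, and the second gives $d(c\otimes F^re)\equiv dc\otimes F^re\pmod{p^r}$.
\end{proof}

\begin{proposition}\label{prop:strict}
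In Situation \ref{sit:twist}, if $C^*$ is strict, then $M^*$ is strict and
$$
\W_rM^*=\W_rC^*\otimes_\Lambda E
$$
as quotients of $M^*$.
\end{proposition}
\begin{proof}
As $E$ is flat, $M^*$ is $p$-torsionfree.  As $C^*$ is saturated, we have an exact sequence of $\Lambda$-modules
$$
0\to C^*\xrightarrow{F}F_*C^*\xrightarrow{d}F_*(C^{*+1}/p).
$$
Tensor it with $E$ and apply $\theta_1$ to the last two terms.  By Lemma \ref{lem:untwist}, the result is the sequence \eqref{eqn:saturated} for $M^*$.  Hence $M^*$ is saturated.

Next, Proposition \ref{prop:BLM}(1) gives an exact sequence of $\Lambda$-modules
$$
0\to\Fil^rC^*\to C^*\xrightarrow{F^r}H^*\bigl(F^r_*(C^*/p^r)\bigr).
$$
Tensoring with $E$ is exact and so commutes with cohomology.  Using $\theta_r$, we get an exact sequence
$$
0\to\Fil^rC^*\otimes_\Lambda E\to M^*\xrightarrow{F^r}H^*(M^*/p^r).
$$
Proposition \ref{prop:BLM}(1), now applied to $M^*$, shows that $\Fil^rM^*=\Fil^rC^*\otimes_\Lambda E$.  This is the formula for $\W_rM^*$.  Finally, tensoring with a finite projective module commutes with limits, so $M^*=\varprojlim_r\W_rM^*$.
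\end{proof}


\section{Definition and construction}\label{ch:construction}

In this section $\E$ is a unit-root $F$-crystal on $\Spec R$.

\subsection{de Rham--Witt modules}

\begin{lemma}\label{lem:PD}
The map $W(R)\to\W\Omega^0_R$ induces maps of dg-algebras $\Omega^*_{W_r(R),\gamma}\to\W_r\Omega^*_R$, compatible in $r$.
\end{lemma}
\begin{proof}
The given map commutes with $V$, because it commutes with $F$, we have $FV=p$ on both sides, and $F$ is injective on the target.  So it induces $W_r(R)\to\W_r\Omega^0_R$, and hence $\Omega^*_{W_r(R)}\to\W_r\Omega^*_R$.  For $x\in VW(R)$, the element $d\gamma_n(x)-\gamma_{n-1}(x)\,dx$ is killed by $n!$, so it vanishes in the torsionfree $\Z_p$-module $\W\Omega^1_R$.
\end{proof}

By Lemmas \ref{lem:filtration} and \ref{lem:PD}, if $N^*$ is a strict $\W\Omega^*_R$-module, then $\W_rN^*$ is a dg-module over $\Omega^*_{W_r(R),\gamma}$.  We can now state Fernando's definition.

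\begin{mydef}\label{def:dRWM}
(\cite[\S4.1]{fernando})
A \emph{de Rham--Witt module over $(R,\E)$} is a strict $\W\Omega^*_R$-module $N^*$ together with $W_r(R)$-linear maps $\iota_r\colon\E(W_r(R))\to\W_rN^0$ for $r\geq1$, subject to three conditions.
\begin{enumerate}
\item The $\iota_r$ commute with restriction from level $r+1$ to level $r$.
\item The $\iota_r$ commute with Frobenius from level $r+1$ to level $r$.
\item The $\Omega^*_{W_r(R),\gamma}$-linear extension $\iota^*_r\colon\dR(\E)(W_r(R))\to\W_rN^*$ of $\iota_r$ is a map of complexes.
\end{enumerate}
In (2), the Frobenius on sections of $\E$ is pullback along the Witt vector Frobenius followed by $\phi_\E$.  Morphisms are the module maps $f$ for which each $\W_r(f)$ is compatible with the maps $\iota_r$.
\end{mydef}

\subsection{The tensor product}

We carry out the construction in two cases at once.  Case (b) will be needed only for the comparison with crystalline cohomology.

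\begin{situation}\label{sit:towers}
Let $(\Lambda_r,C^*_r)_{r\geq1}$ be one of the following towers.
\begin{enumerate}
\item[(a)] (\emph{The Witt vector situation})  $R$ is arbitrary, $\Lambda_r=W_r(R)$, and $C^*_r=\W_r\Omega^*_R$.
\item[(b)] (\emph{The smooth lifted situation})  $R$ and $B$ are as in \ref{para:lift}, $\Lambda_r=B_r$, and $C^*_r=\Omega^*_{B_r}$.
\end{enumerate}
Write $\Lambda$ and $C^*$ for the limits.  In both cases $C^*$ is a Dieudonn\'e algebra whose Frobenius induces maps $C^*_{r+1}\to C^*_r$, and we have an $F$-equivariant map $\Lambda\to C^0$ inducing maps $\Omega^*_{\Lambda_r,\gamma}\to C^*_r$.  Put $E_r=\E(\Lambda_r)$ and $E=\varprojlim_rE_r$.  The PD-endomorphism $F$ of $\Lambda_r$ lifts $\Frob_R$, so $\phi_\E$ gives isomorphisms $F^*E_r\to E_r$.  These define compatible semilinear endomorphisms $F$ of the $E_r$, and hence one of $E$.
\end{situation}

\begin{lemma}\label{lem:projective}
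The $\Lambda$-module $E$ is a unit-root module, and $\Lambda_r\otimes_\Lambda E=E_r$.
\end{lemma}
\begin{proof}
This is a standard lifting argument.  Each $E_r$ is finite projective, and $E_r=\Lambda_r\otimes_{\Lambda_{r+1}}E_{r+1}$ by the crystal property.  Lifting generators of $E_1$ gives compatible maps $q_r\colon\Lambda_r^n\to E_r$, which are surjective because $\ker(\Lambda_r\to R)$ is nilpotent.  The map $\Lambda_{r+1}^n\to\Lambda_r^n\times_{E_r}E_{r+1}$ is then surjective too, so by projectivity any section of $q_r$ lifts to a section of $q_{r+1}$.  Thus the tower $(E_r)$ is a direct summand of the tower $(\Lambda^n_r)$.  It follows that $E$ is finite projective with reductions $E_r$.  The map $F^*E\to E$ of finite projective modules is the limit of its reductions $F^*E_r\to E_r$, so it is bijective.
\end{proof}

\begin{construction}\label{con:M}
Extension of scalars along $\Omega^*_{\Lambda_r,\gamma}\to C^*_r$ gives a tower of dg-modules
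$$
M^*_r=C^*_r\otimes_{\Omega^*_{\Lambda_r,\gamma}}\dR(\E)(\Lambda_r)=C^*_r\otimes_{\Lambda_r}E_r=C^*_r\otimes_\Lambda E,
$$
with differential $d(c\otimes e)=dc\otimes e+(-1)^{|c|}c\cdot\nabla e$.  As $E$ is finite projective, the limit of this tower is $M^*=C^*\otimes_\Lambda E$, which is therefore a dg-$C^*$-module.  We give it the endomorphism $F=F\otimes F$.
\end{construction}

\begin{lemma}\label{lem:dF}
We have $dF=pFd$ on $M^*$.  Hence $M^*$ is as in Situation \ref{sit:twist}.
\end{lemma}
\begin{proof}
The identity holds on $C^*$, so by the Leibniz rule it suffices to check it on $x=1\otimes e$.  Fix $r$, and choose finitely many $b_j\in\Lambda$ and $e_j\in E$ with $\nabla e=\sum_jdb_j\otimes e_j$ at level $r+1$.  Naturality of $\nabla$ for the endomorphism $F$ of $\Lambda_{r+1}$ and for $\phi_\E$ gives $\nabla Fe=\sum_jdFb_j\otimes Fe_j$ at that level.  Since $F$ induces a map $M^*_{r+1}\to M^*_r$, we find that
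$$
dFx=\sum_jdFb_j\otimes Fe_j=pF\Bigl(\sum_jdb_j\otimes e_j\Bigr)=pFdx\quad\text{in }M^1_r.
$$
As $r$ was arbitrary, the identity holds in $M^1$.
\end{proof}


\section{Proofs of main results}\label{ch:main}

From now on $E_r$, $E$, $M^*_r$ and $M^*$ refer to the Witt vector situation \ref{sit:towers}(a).

\subsection{Existence}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Lemma \ref{lem:dF} and Proposition \ref{prop:strict}, $M^*=\W\Omega^*_R\otimes_{W(R)}E$ is a strict $\W\Omega^*_R$-module with $\W_rM^*=M^*_r$.  The maps $E_r\to M^0_r$, $e\mapsto1\otimes e$, satisfy the three conditions of Definition \ref{def:dRWM} by construction.

Let $(N^*,(\iota_r))$ be any de Rham--Witt module.  Since $N^*$ is strict, conditions (1) and (2) give a $W(R)$-linear, $F$-equivariant map $\iota=\varprojlim_r\iota_r\colon E\to N^0$.  A morphism of de Rham--Witt modules $f\colon M^*\to N^*$ must send $1\otimes e$ to $\iota(e)$, so the only candidate is
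$$
f(c\otimes e)=c\cdot\iota(e).
$$
This map is $\W\Omega^*_R$-linear and commutes with $F$.  It is the limit of the maps $M^*_r\to\W_rN^*$ obtained from $\iota^*_r$ by extending scalars to $\W_r\Omega^*_R$.  By condition (3), these are maps of complexes.  So $f$ commutes with $d$ and is a morphism of de Rham--Witt modules.  Therefore $M^*$ is initial.
\end{proof}

\subsection{Functoriality and \'etale localization}\label{sec:etale}

\begin{para}\label{para:functoriality}
Let $g\colon R\to R'$ be a ring map over a map $k\to k'$ of perfect fields, and let $g^*\E\to\E'$ be a map of unit-root $F$-crystals on $\Spec R'$.  Tensoring $\W\Omega^*_g$ with the induced map $E\to E'$ gives a map of Dieudonn\'e complexes $\W\Omega^*_{R,\E}\to\W\Omega^*_{R',\E'}$, by naturality of $\nabla$.  It is $\W\Omega^*_R$-linear and compatible with the $\iota_r$, so it is also the map supplied by the universal property.
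\end{para}

\begin{proof}[Proof of Proposition \ref{prop:sheaf}]
Let $\Spec R$ be \'etale over $X$.  For \'etale $R$-algebras $S$, formula \eqref{eqn:formula} and the crystal property give
$$
\W_r\Omega^i_{S,\E}=\W_r\Omega^i_S\otimes_{W_r(R)}E_r,
$$
naturally in $S$.  Since $E_r$ is finite projective, this presheaf of $W_r\mathcal O$-modules is a direct summand of a finite sum of copies of $S\mapsto\W_r\Omega^i_S$.  By Theorem \ref{thm:BLM}(2), it is a quasicoherent sheaf.  The limit over $r$ is a limit of sheaves, hence a sheaf.
\end{proof}

\subsection{Comparison to crystalline cohomology}\label{sec:cohomology}

\begin{construction}\label{con:tau}
Let $X/k$ be smooth.  Using Theorem \ref{thm:BdJ}(1) and evaluation on the PD-thickening $W_r(X)$, we define a morphism in $D(X,W_r)$:
\begin{equation}\label{eqn:tau}
\tau_r\colon Ru_{r*}\E\xleftarrow{\ \sim\ }Ru_{r*}\dR(\E)\longrightarrow\dR(\E)_{W_r(X)}\xrightarrow{\ \iota^*_r\ }\W_r\Omega^*_{X,\E}.
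\end{equation}
\end{construction}

\begin{proposition}\label{prop:tau}
The morphism $\tau_r$ is an isomorphism.
\end{proposition}
\begin{proof}
It suffices to show that $R\Gamma(U,\tau_r)$ is an isomorphism for every affine open $U=\Spec R$.  Choose $B$ as in \ref{para:lift}.  Evaluation on $W_r(R)$ factors through evaluation on $B_r$ by way of $h_r$.  So Theorem \ref{thm:BdJ}(2) and quasicoherence identify $R\Gamma(U,\tau_r)$ with the composite
\begin{equation}\label{eqn:local}
\dR(\E)(B_r)\xrightarrow{h_r}\dR(\E)(W_r(R))\xrightarrow{\iota^*_r}\W_rM^*.
\end{equation}
Let $P=\varprojlim_n\E(B_n)$ and $K^*=\widehat\Omega^*_B\otimes_BP$ be the objects constructed in Situation \ref{sit:towers}(b).  The $F$-equivariant map $W(R)\otimes_BP\to E$ is an isomorphism, because both sides are finite projective and the crystal property makes it an isomorphism over each $W_n(R)$.  Thus $M^*=\W\Omega^*_R\otimes_BP$, and \eqref{eqn:local} is the composite
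$$
K^*/p^r\xrightarrow{\mu\otimes1}M^*/p^r\longrightarrow\W_rM^*.
$$
The second arrow is a quasi-isomorphism by Proposition \ref{prop:BLM}(2).  Lemma \ref{lem:untwist}, applied to both $K^*$ and $M^*$ with $\Lambda=B$, identifies the first arrow with
$$
\mu\otimes1\colon F^r_*(\widehat\Omega^*_B/p^r)\otimes_BP\to F^r_*(\W\Omega^*_R/p^r)\otimes_BP,
$$
where both differentials are now $d\otimes1$.  By Theorem \ref{thm:BLM}(3), $\mu$ is a quasi-isomorphism of $p$-torsionfree complexes.  It remains a quasi-isomorphism modulo $p^r$, and then after tensoring with the flat module $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
Proposition \ref{prop:tau} gives the isomorphisms at finite level.  To pass to the limit, compute \eqref{eqn:tau} using injective resolutions of $\dR(\E)$ and $\E$ as complexes of $W$-modules on $\Cris(X/W)$.  These stay injective on each open subtopos $(X/W_r)_{\cris}$, so \eqref{eqn:tau} becomes a diagram of towers of complexes, to which we apply $R\varprojlim_r$.  On the left we get $Ru_{X/W*}\E$ (\cite[7.22.2]{BO}).  On the right we get $\W\Omega^*_{X,\E}$, since the terms are quasicoherent and the transition maps are surjective (\cite[tag \texttt{0BKS}]{stacks}).

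It remains to check the compatibilities.  Each arrow of \eqref{eqn:tau} is natural in $\E$ and in $X/k$, by \ref{para:connection}, \ref{para:functoriality} and the functoriality of $W_r(X)$.  The two outer arrows come from maps of dg-modules over the corresponding maps of dg-algebras for $\E=\mathcal O$.  The middle arrow is pullback along the section of $u_r$ defined by $W_r(X)$, so it respects cup products.  This gives the compatibility with products and module structures.

Finally, apply naturality to $\Frob_X$ and $\phi_\E$.  By \ref{para:functoriality}, the crystalline Frobenius corresponds to the endomorphism given on affines by $\W\Omega^*_{\Frob_R}\otimes F$.  Now $\alpha_F$ is an endomorphism of the Dieudonn\'e algebra $\W\Omega^*_R$ which induces the $p$-th power map on $\W_1\Omega^0_R$.  By the universal property of $\W\Omega^*_R$, it equals $\W\Omega^*_{\Frob_R}$.  So in degree $i$ the crystalline Frobenius corresponds to $p^iF\otimes F$, as required.
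\end{proof}

\subsection{Comparison to the classical complex}\label{sec:classical}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
On an affine open $\Spec R$, the complex of \'Etesse and the complex $M^*_r$ are obtained from the same dg-module $\dR(\E)(W_r(R))$, by extending scalars to $W_r\Omega^*_R$ and to $\W_r\Omega^*_R$ respectively.  The map $\zeta_r$ of Theorem \ref{thm:BLM}(4) is a map of $\Omega^*_{W_r(R),\gamma}$-algebras, since this dg-algebra is generated by $W_r(R)$.  We therefore have a map of complexes
$$
\zeta_r\otimes1\colon W_r\Omega^*_R\otimes_{W_r(R)}E_r\to\W_r\Omega^*_R\otimes_{W_r(R)}E_r=\W_r\Omega^*_{R,\E}.
$$
It is the $W_r\Omega^*_R$-linear extension of $\iota^*_r$, so it agrees with the map of \cite[\S6.3]{fernando}.  These maps are natural in $R$ and compatible in $r$, so they glue and pass to the limit.  They are isomorphisms whenever the $\zeta_r$ are, and in particular when $R$ is regular noetherian.
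\end{proof}


\end{document}
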